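# A short proof of the classification of nearly Gorenstein monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyashita classified the nearly Gorenstein monomial ideals over an arbitrary field. We give a short proof from standard facts about canonical modules. The main step is a degree count. In dimension at least two, if the simplicial complex of $\sqrt I$ has no cut vertex, the local generators of the canonical module can be placed in a single multidegree, and a variable in the canonical trace then forces the ring to be Gorenstein. We need no reduction to Stanley–Reisner rings and no earlier partial classification. The same argument gives Miyashita's dimension bound for unmixed rings.

## 1. Introduction

Let $\Bbbk$ be a field, $S=\Bbbk[x_1,\dots,x_n]$, and $I\subseteq(x_1,\dots,x_n)^2$ a monomial ideal. Put $R=S/I$, $d=\dim R$ and $\mathfrak m=(x_1,\dots,x_n)R$. Let $\omega$ be the canonical module of $R$, and let
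$$\tau=\sum_{\varphi\in\operatorname{Hom}_R(\omega,R)}\varphi(\omega)$$
be its trace. The ring $R$ is *nearly Gorenstein* if it is Cohen–Macaulay and $\mathfrak m\subseteq\tau$ [HHS]. None of this depends on a choice of positive weights for the variables, and we always use the $\mathbb Z^n$-grading.

For $C\subseteq[n]$, put $I_C=I\cap\Bbbk[x_i:i\in C]$. If $d=0$, let $n_i$ be least with $x_i^{n_i}\in I$, and let $G$ be the graph on $[n]$ in which $i\ne j$ are adjacent when $x_ix_j\notin I$.

**Theorem A** (Miyashita [M1]). *Let $R$ be Cohen–Macaulay and not Gorenstein. Then $R$ is nearly Gorenstein if and only if $d\le2$ and, after renumbering the variables, the following hold.*

**(i)** *If $d=0$, then for each connected component $C$ of $G$, the ideal $I_C$ belongs to exactly one of these families:*

- **(a)** $I_C=(x_i^{n_i}:i\in C)$.
- **(b)** *$|C|\ge2$ and $I_C=(x_i^{n_i}:i\in C)+(\prod_{i\in C}x_i^{n_i-1})$. If $|C|=2$, some $n_i$ exceeds $2$.*
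- **(c)** *$|C|\ge2$ and $I_C=(x_i^{n_i}:i\in C)+(x_i^{n_i-1}x_j:i\in P,\ j\in C\setminus\{i\})$ for a nonempty $P\subseteq\{i\in C:n_i\ge3\}$. If $|C|=2$, then $|P|=1$ and both $n_i$ are at least $3$.*

**(ii)** *If $d=1$, then $R$ is a fiber product over $\Bbbk$, on disjoint sets of variables, of one-dimensional monomial complete intersections and rings $E_a=\Bbbk[x,y,z]/(xy,yz^{a-1},z^a)$ with $a\ge3$. A single factor is allowed.*

**(iii)** *If $d=2$, then $I=(x_ix_j:j-i\ge2)$ and $n\ge4$.*

We also prove the companion theorem. Write $x_F=\prod_{i\in F}x_i$, and let $\Delta$ be the simplicial complex $\{F\subseteq[n]:x_F\notin\sqrt I\}$. The ring $R$ is *unmixed* if all its associated primes have dimension $d$.

**Theorem B** (Miyashita [M1]). *Let $R$ be unmixed, with $\Delta$ connected if $d\ge2$. If $\sqrt\tau=\mathfrak m$ and $\tau\not\subseteq\mathfrak m^2$, then $R$ is Cohen–Macaulay and $d\le2$.*

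### Previous work

Before [M1], the classification was known for Artinian rings of small type [HV], in codimension two [F], and for squarefree ideals [M2, MV]. The only proof of Theorem A that I know is the one in [M1].

For the dimension bound, that proof shows that $\Delta$ is a pseudomanifold. It uses the structure of Gorenstein monomial ideals [BH95] to obtain $I$ from $\sqrt I$ by substituting powers of the variables. It then descends the trace along this substitution and invokes the squarefree theorem of [KM], which extends [MV]. In dimensions at most two, it uses the description of Artinian traces in [GHHM], theorems on fiber products [EGI, KM] and tensor products [HHS], and the classifications in [F, M2]. The later paper [M3] gives another route to the squarefree bound, again through pseudomanifolds.

### What is new

The contribution of this note is the proof, which uses none of the results just listed. Proposition 2 below replaces both the reduction to the squarefree case and the squarefree theorem. A single lemma then gives necessity in dimensions one and two. Sufficiency is proved by constructing the required maps.

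Several ideas are borrowed, and are proved here in the form needed. Lemma 1 extends to all positive dimensions the annihilator computation of [M1, Lemma 5.1]. Its description of $\omega$ goes back to Gräbe [Gr] in the squarefree case. Propagating a nonzero scalar along edges appears in [MV]. In dimension zero, the least common multiple argument is from [M1], and the maps are those attached to symmetric ideals in [GHHM]. Closing a path to a cycle is also used in [M1].

### Standard facts

We use the Hilbert–Burch theorem, the Gorenstein property of the Stanley–Reisner ring of a cycle [BH, §5.6], and the following.

**(F1)** The module $\omega$ is the graded $\Bbbk$-dual $H^d_{\mathfrak m}(R)^\vee$ [GW]. If $R$ is unmixed, then $\operatorname{depth}\omega_{\mathfrak p}\ge\min(2,\dim R_{\mathfrak p})$ for every prime $\mathfrak p$ [S, Lemma 1.9].

**(F2)** Let $R$ be Cohen–Macaulay. Then $\operatorname{End}_R(\omega)=R$, and $\omega_{R/J}\cong 0:_\omega J$ if $R/J$ is Cohen–Macaulay of dimension $d$ [BH, §§3.3, 3.6]. Moreover, $\tau=R$ if and only if $R$ is Gorenstein [HHS, Lemma 2.1]. So in Theorem A, nearly Gorenstein means $\tau=\mathfrak m$.

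**(F3)** A Noetherian local ring of depth at least two has connected punctured spectrum [H]. Hence, if $E\in\Delta$ and $R$ has depth at least two at the prime $(x_j:j\notin E)$, the link of $E$ is connected. Indeed, that punctured spectrum is covered by the nonempty open sets $x_j\neq0$, for $j$ a vertex of the link, and two of these meet only when the vertices are adjacent in the link.

## 2. Monomials in the trace

Every map $\omega\to R$ is a sum of homogeneous maps, and the graded pieces of $R$ have dimension at most one. Thus $\tau$ is a monomial ideal, and each nonzero monomial in $\tau$ equals $\varphi(w)$ for some homogeneous $\varphi:\omega\to R$ and some homogeneous $w\in\omega$. We call $(\varphi,w)$ a *witness* for that monomial.

**In Sections 2 and 3 we assume that $R$ is unmixed, $d\ge1$, and $\sqrt\tau=\mathfrak m$.**

Write $M_F$ for the localization of a module $M$ at $x_F$, and $M_i$ for $M_{\{i\}}$. A monomial *lives on* a facet $F$ of $\Delta$ if it is nonzero in $R_F$. By unmixedness, all facets have $d$ elements and $R$ embeds in the product of the $R_F$ over the facets. So every nonzero monomial lives on some facet.

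Dualizing the end of the Čech complex gives an exact sequence
$$0\to\omega\to\bigoplus_{|F|=d}R_F^\vee\to\bigoplus_{|E|=d-1}R_E^\vee .$$
Thus an element $w\in\omega$ of degree $-u$ is a family $w_F=\lambda_F(x^u)^*$. Here $F$ runs over the facets for which $R_F$ is nonzero in degree $u$, and $(x^u)^*$ is dual to the Laurent monomial $x^u$. The scalars $\lambda_F$ are subject only to the simplicial boundary equations
$$\sum_{F\supset E}\pm\lambda_F=0\qquad\text{for each $(d-1)$-set }E\supseteq\{j:u_j<0\}.\tag{1}$$
For distinct facets $F,F'$, the monomial $x_F$ is nilpotent in $R_{F'}$. Hence $\omega_F\subseteq R_F^\vee$, and $w_F$ is the image of $w$ in $\omega_F$. In particular, $\omega$ embeds in $\prod_F\omega_F$.

**Lemma 1.**

1. *For each facet $F$, we have $IS_F=Q_FS_F$, where $Q_F=(x_j^{a_j(F)}:j\notin F)$ for some integers $a_j(F)\ge1$. Hence $I=\bigcap_FQ_F$.*
2. *If $x^m\in\tau$ lives on $F$ and $F'$, then $|a_j(F)-a_j(F')|\le m_j$ for all $j\notin F\cup F'$.*
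3. *For each vertex $i$, the $R_i$-module $\omega_i$ is free on one homogeneous element $g_i$. If $F$ is a facet containing $i$ and $j\notin F$, the $j$th coordinate of $\deg g_i$ is $1-a_j(F)$.*
4. *Let $d\le2$. A monomial of $\tau$ lives on at most two facets, unless $d=2$ and all the facets on which it lives lie on one cycle of the graph $\Delta$.*

*Proof.* Let $(\varphi,w)$ be a witness for $x^m$, with $\deg w=-u$, and let $x^m$ live on $F$. Then $w_F\ne0$, and $x_j^{u_j+1}$ kills $w_F$ for each $j\notin F$. Therefore, in $R_F$,
$$x^u\ne0\qquad\text{and}\qquad x^mx_j^{u_j+1}=0\quad(j\notin F).\tag{2}$$

First take $x^m$ to be a power of $x_i$, where $i$ is a vertex. For each facet $F\ni i$ it is a unit in $R_F$, so (2) proves part 1 with $a_j(F)=u_j+1$. Every nonzero Laurent monomial of $R_F$ then divides $x^u$. So $w_F$ generates $R_F^\vee$, and hence $\omega_F$. As $\varphi(w)$ is a unit, $\varphi$ is injective on $\omega_F$. Since $\omega_i\subseteq\prod_{F\ni i}\omega_F$, the surjection $\varphi:\omega_i\to R_i$ is bijective. This proves part 3, with $g_i=w$.

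For general $x^m$, (2) now reads $u_j+1\le a_j(F)\le u_j+1+m_j$. This proves part 2.

For part 4, we may choose $w$, up to a scalar, from any spanning set of the solutions of (1). If $d=1$, or if $u$ has a negative coordinate, there is at most one equation. The solutions are then spanned by vectors with at most two nonzero entries. Otherwise the solutions form the cycle space of a subgraph of $\Delta$, which is spanned by cycles. In both cases, $x^m$ lives only on facets with $w_F\ne0$. ∎

## 3. The dimension bound

A *cut vertex* of a connected complex is a vertex whose deletion disconnects its graph of vertices and edges.

**Proposition 2.** *Let $d\ge2$, and let $\Delta$ be connected with no cut vertex.*

1. *The generators $g_i$ of Lemma 1 can be chosen to have the same degree. In particular, $a_j(F)$ does not depend on the facet $F\not\ni j$.*
2. *If $\operatorname{depth}R\ge2$, then $\tau$ contains no variable.*

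*Proof.* If $\{i,k\}$ is an edge, then $g_i$ and $g_k$ differ by a homogeneous unit of the nonzero ring $R_{\{i,k\}}$. So their degrees agree outside the coordinates $i$ and $k$.

Fix $j\in[n]$. The vertices other than $j$ span a connected graph, so the $j$th coordinate of $\deg g_i$ has the same value $\alpha_j$ for all vertices $i\ne j$. Multiplying each $g_i$ by a power of the unit $x_i$, we arrange that $\deg g_i=(\alpha_1,\dots,\alpha_n)$. This proves part 1.

For part 2, shift the grading of $\omega$ so that this common degree is $0$. Then $\omega_i\cong R_i$ as graded modules for every vertex $i$.

Suppose that $(\varphi,w)$ is a witness for a variable $x_l$, and choose a facet $F$ on which $x_l$ lives. For each $i\in F$, both $w$ and $\varphi$ localize to nonzero elements of $R_i$, so their degrees are nonnegative outside coordinate $i$. As $|F|\ge2$, both degrees lie in $\mathbb N^n$. Their sum is the unit vector $\deg x_l$, so **one of them is zero**. We obtain a nonzero map $f$ of degree zero, either $R\to\omega$, $1\mapsto w$, or $\varphi:\omega\to R$.

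At each vertex, $f$ localizes to multiplication by a scalar, so it is either zero or bijective there. It is bijective at the vertices of $F$. It behaves in the same way at both ends of an edge $\{i,k\}$, because $R_{\{i,k\}}\ne0$. Hence it is bijective at every vertex, and its kernel and cokernel have finite length. Since $R$ and $\omega$ have depth at least two, $f$ is an isomorphism. Then $\tau=R$, a contradiction. ∎

**Lemma 3.** *If $d\geq 2$ and $\Delta$ is connected with a cut vertex, then $d=2$ and $\Delta$ is a path with at least two edges.*

*Proof.* Let $i$ be a cut vertex, so that its link is disconnected. The prime $\mathfrak p=(x_j:j\ne i)$ has height $d-1$, and $R_{\mathfrak p}\cong\omega_{\mathfrak p}$ by Lemma 1(3). So (F1) and (F3) exclude $d\ge3$.

By Lemma 1(4), applied to powers of the variables, each vertex lies on at most two edges. A connected graph with this property and a cut vertex is a path with at least two edges. ∎

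**Corollary 4.** *If $R$ is Cohen–Macaulay, $\tau=\mathfrak m$ and $d\ge2$, then $d=2$ and $\Delta$ is a path with at least two edges.*

*Proof.* The complex $\Delta$ is connected by (F3), and has a cut vertex by Proposition 2. Apply Lemma 3. ∎

This is the dimension bound in Theorem A.

## 4. Dimensions two and one

In this section and the next, $R$ is Cohen–Macaulay and not Gorenstein. When $\tau=\mathfrak m$ and $d\geq1$, we have the following rule.

> $(*)$ Suppose that some variable lives on both $F$ and $F'$. If $x_j$ lives on $F$ and $j\notin F$, then $x_j$ lives on $F'$.

This is clear if $x_j$ is that variable or if $j\in F'$. Otherwise Lemma 1(2) gives $a_j(F')=a_j(F)\ge2$.

Note also that if $J$ is generated by powers of variables other than $x_p$ and $x_q$, then
$$(x_q^b,J)\cap(x_p^c,J)=(x_p^cx_q^b,J)\quad\text{is a complete intersection.}\tag{3}$$

### Proof of Theorem A(iii)

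*Necessity.* By Corollary 4, $\Delta$ is a path. If it had only two edges, Lemma 1(2) and (3) would make $R$ Gorenstein. So it has at least three. By Lemma 1(4), no variable lives on three edges.

Suppose that $x_j$ lives on an edge $F\not\ni j$. By $(*)$, it lives on the edges adjacent to $F$, so $F$ is an end edge. Let $F,F',F''$ be consecutive edges. If $j\in F'$, then $j\in F''$. If $j\notin F'$, then $(*)$ applies again. In both cases $x_j$ lives on all three edges, a contradiction.

Thus all $a_j(F)$ equal $1$, and $I$ is squarefree. Since $I$ contains no variable, it is the ideal of a path on $[n]$, with $n\ge4$.

*Sufficiency.* Write $R=B/(x_1x_n)$, where $B$ is the Stanley–Reisner ring of the $n$-cycle. By (F2),
$$\omega\cong0:_Bx_1x_n=(x_2,\dots,x_{n-1})B.$$
Projecting to $R$ shows that $x_2,\dots,x_{n-1}\in\tau$. Setting $x_3=\dots=x_n=0$ maps $\omega$ onto $x_2\Bbbk[x_1,x_2]$, which is isomorphic to $x_1\Bbbk[x_1,x_2]=x_1R$. So $x_1\in\tau$, and by symmetry $x_n\in\tau$. ∎

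### Proof of Theorem A(ii)

*Necessity.* The facets are now single vertices. Let $V_j$ be the set of vertices on which $x_j$ lives. By Lemma 1(4), $1\le|V_j|\le2$.

If $p\in V_j\cap V_l$ with $j\ne l$, we may assume $j\ne p$, and then $(*)$ gives $V_l\subseteq V_j$. Hence the distinct maximal sets among the $V_j$ are disjoint. For each maximal set $V$, put $C=\{j:V_j\subseteq V\}$, which contains $V$. These sets $C$ partition $[n]$. A product of variables from different parts lives on no facet, so it is zero. Thus $R$ is the fiber product of the rings defined by the ideals
$$I_C=\bigcap_{p\in V}\bigl(x_j^{a_j(p)}:j\in C\setminus\{p\}\bigr).$$

If $|V|=1$, this is a complete intersection. By (3), the same holds if $V=\{p,q\}$ and $a_j(p)=a_j(q)$ for all $j\in C\setminus V$.

In the remaining case, we may assume $a:=a_l(p)>a_l(q)$ for some $l\in C\setminus V$. By Lemma 1(2), no variable other than $x_l$ lives on both $p$ and $q$. Consequently $a_q(p)=a_p(q)=1$ and $V=V_l$. Also $C=\{p,q,l\}$, since by $(*)$ any further variable of $C$ would live on both vertices. Finally, $a_l(q)\geq2$, and Lemma 1(2) applied to $x_l$ gives $a_l(q)=a-1$. Hence
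$$I_C=(x_q,x_l^a)\cap(x_p,x_l^{a-1})=(x_px_q,\ x_qx_l^{a-1},\ x_l^a),\qquad a\ge3.$$

*Sufficiency.* Fix a variable $x_l$, and let $A$ be the factor containing it. Let $\mathfrak a\subseteq R$ be generated by the variables of $A$, and $\mathfrak b$ by the other variables. Then $A=R/\mathfrak b$, $\mathfrak{ab}=0$, and $\mathfrak a$ is identified with the graded maximal ideal of $A$. By (F2), $\omega_A=0:_\omega\mathfrak b$, which contains $\mathfrak a\omega$.

There is a map $\psi:\omega_A\to\mathfrak a$ whose image contains $x_l$ and which satisfies
$$\psi(w)v=\psi(v)w\qquad(v,w\in\omega_A).\tag{4}$$
If $A$ is a complete intersection, take multiplication by $x_l$ on $\omega_A\cong A$. If $A=E_a$, the Hilbert–Burch matrix
$$\begin{pmatrix}z^{a-1}&-x&0\\0&z&-y\end{pmatrix}$$
presents $\omega_A$ with generators $e_1,e_2$ and relations $z^{a-1}e_1=0$, $xe_1=ze_2$, $ye_2=0$. The assignments $(e_1,e_2)\mapsto(z,x)$ and $(e_1,e_2)\mapsto(y,0)$ both respect these relations and satisfy (4). One of them has $x_l$ in its image.

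For $v\in\omega$, the map $w\mapsto\psi(w)v$ is an endomorphism of $\omega_A$. By (F2), it is multiplication by a unique $\psi'(v)\in A$. The map $\psi':\omega\to A$ is $R$-linear, and it extends $\psi$ by (4).

If $\psi'(\omega)\subseteq\mathfrak a$, then $x_l\in\tau$. Otherwise some $\psi'(v)$ has a nonzero constant term. Then $x_l\psi'$ maps $\omega$ into $\mathfrak a\subseteq R$, and $x_l$ occurs in its value at $v$. As $\tau$ is a monomial ideal, again $x_l\in\tau$. ∎

## 5. Dimension zero

Call a monomial *standard* if it is not in $I$. Products and divisibility of monomials are taken in $S$. The module $\omega=R^\vee$ has a basis $t^*$ dual to the standard monomials $t$, with $s\cdot t^*=(t/s)^*$ if $s\mid t$, and $s\cdot t^*=0$ otherwise.

We first restate (i). It says that for each component $C$ there is a monomial $h=\prod_{i\in C}x_i^{h_i}$, with all $h_i\ge1$, such that the standard monomials in the variables of $C$ are either

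- **(I)** the proper divisors of $h$, where $|C|\ge2$; or
- **(II)** the divisors of $h$ and the powers $x_i^{h_i+1}$ for $i\in P$, where $P\subseteq C$, and $P\ne C$ if $|C|\le2$.

Indeed, (I) is family (b), whose side condition holds because $C$ is connected. In (II), we have $n_i=h_i+2$ on $P$ and $n_i=h_i+1$ off $P$. This is family (a) if $P$ is empty and family (c) otherwise, except that the case $C=\{i,j\}$, $P=\{i\}$, $n_j=2$ falls in (b). The three families are disjoint: the monomial $\prod_{i\in C}x_i^{n_i-1}$ lies outside $I_C$ in (a), is a minimal generator in (b), and is a proper multiple of a generator in (c).

### Proof of Theorem A(i)

*Necessity.* For each $i$, choose a witness $(\varphi_i,v_i^*)$ for $x_i$. If $x_it$ is standard, then $t\cdot v_i^*\ne0$, so $t\mid v_i$. That is,
$$\text{every standard multiple of $x_i$ divides $x_iv_i$.}\tag{5}$$
Moreover, $v_i$ is a maximal standard monomial. Otherwise $v_i^*\in\mathfrak m\omega$, and $x_i\in\mathfrak m\tau=\mathfrak m^2$.

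By (5), $x_j\mid v_i$ for every neighbor $j$ of $i$ in $G$. So any two neighbors of $i$ are adjacent, and each component $C$ is a complete graph. A one-element component has shape (II), so let $|C|\ge2$.

Put $h=\operatorname{lcm}(v_i:i\in C)$, a monomial with support $C$. For distinct $i,j\in C$ we have $x_i\mid v_j$, so $v_j\mid x_iv_i$ by (5). Hence
$$v_i\mid h\mid x_iv_i\qquad(i\in C).$$

If $h$ is not standard, then $h=x_iv_i$ for all $i\in C$. Every proper divisor of $h$ divides some $v_i$ and so is standard. Together with (5), this gives shape (I).

If $h$ is standard, then $v_i=h$ for all $i\in C$, by maximality. By (5), a standard monomial involving two variables $x_i,x_j$ of $C$ divides $\gcd(x_ih,x_jh)=h$, and a standard power of $x_i$ divides $x_i^{h_i+1}$. This gives shape (II), once we exclude the case where $h=x^ay^b$ and both $x^{a+1}$ and $y^{b+1}$ are standard.

In that case, take the homogeneous map $\varphi$ with $\varphi(h^*)=x$, and put $g=(x^{a+1})^*$. From $xg=y^bh^*$ we get $x\varphi(g)=xy^b\ne0$, so $\varphi(g)=y^b$. But $yg=0$, whereas $y^{b+1}\ne0$ in $R$, a contradiction.

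*Sufficiency.* Let $T$ be a set of standard monomials that contains all standard multiples of its members. Suppose that $t\mapsto c/t$ permutes $T$ for some monomial $c$. We claim that $T\subseteq\tau$.

Define $\varphi(t^*)=c/t$ for $t\in T$, and $\varphi(t^*)=0$ otherwise. We check that $x_j\varphi(t^*)=\varphi(x_jt^*)$. If $t\notin T$, both sides vanish. If $t\in T$, then
$$x_jc/t\text{ is standard}\iff x_jc/t\in T\iff t/x_j\in T,$$
so the two sides agree. Thus $\varphi$ is $R$-linear, which proves the claim.

Now fix $i\in C$. In each case below, $T$ contains $x_i$ and is permuted by $t\mapsto c/t$.

- In shape (I), take $c=h$, and let $T$ consist of the divisors of $h$ other than $1$ and $h$.
- In shape (II) with $i\notin P$, take $c=x_ih$ and $T=\{t:x_i\mid t\mid h\}$.
- In shape (II) with $i\in P$, take $c=x_ih$, and add to the previous set the two monomials $x_i^{h_i+1}$ and $h/x_i^{h_i}$.

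Closure under standard multiples could fail only in the last case, and only if $h/x_i^{h_i}$ divided $x_j^{h_j+1}$ for some $j\in P\setminus\{i\}$. That would force $C=P=\{i,j\}$, which is excluded. So $x_i\in\tau$. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem B

An unmixed ring of dimension at most one is Cohen–Macaulay, so let $d\ge2$. It suffices to show that $\operatorname{depth}R\ge2$. Indeed, $\tau$ contains a variable, so Proposition 2 and Lemma 3 then give $d=2$. Unmixedness gives $H^0_{\mathfrak m}(R)=0$, and it remains to prove $H^1_{\mathfrak m}(R)=0$.

For $u\in\mathbb N^n$, let $\Delta_u$ be the subcomplex generated by the facets on which $x^u$ lives. These are the facets $F$ such that, for every $j$,
$$j\in F\quad\text{or}\quad u_j<a_j(F).\tag{6}$$
We claim that $\Delta_u$ is connected or empty.

If $\Delta$ has no cut vertex, then $a_j(F)$ is independent of $F$ by Proposition 2(1). So (6) selects the facets containing a fixed set, and $\Delta_u$ is $\Delta$, a cone, or empty.

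Otherwise $\Delta$ is a path, by Lemma 3. Two adjacent edges omitting $j$ have the same $a_j$, by Lemma 1(2) applied to a power of their common variable. So for each $j$, the edges satisfying (6) are consecutive. The same then holds for the intersection over all $j$, which proves the claim.

Now let $(f_i)\in\bigoplus_iR_i$ be a nonzero Čech cocycle of degree $u\in\mathbb Z^n$. Since $R_i\subseteq\prod_{F\ni i}R_F$, some $f_i$ is nonzero in $R_F$ for some facet $F\ni i$. By the cocycle condition, $f_k\ne0$ for all $k\in F$. As $|F|\ge2$, it follows that $u\in\mathbb N^n$.

Write $f_i=\lambda_ix^u$. The scalars $\lambda_i$ agree on each facet of $\Delta_u$, so by the claim they have one value $\lambda$ on all its vertices. At every other vertex, $x^u=0$ in $R_i$. Hence $(f_i)$ is the coboundary of $\lambda x^u\in R$, and $H^1_{\mathfrak m}(R)=0$. ∎

## References

- **[BH]** W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.
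- **[BH95]** W. Bruns and J. Herzog, On multigraded resolutions, *Math. Proc. Cambridge Philos. Soc.* 118 (1995).
- **[EGI]** N. Endo, S. Goto and R. Isobe, Almost Gorenstein rings arising from fiber products, *Canad. Math. Bull.* 64 (2021).
- **[F]** A. Ficarra, The canonical trace of Cohen–Macaulay algebras of codimension 2, arXiv:2406.07517.
- **[GHHM]** O. Gasanova, J. Herzog, T. Hibi and S. Moradi, Rings of Teter type, *Nagoya Math. J.* 248 (2022); arXiv:2112.04237.
- **[Gr]** H.-G. Gräbe, The canonical module of a Stanley–Reisner ring, *J. Algebra* 86 (1984).
- **[GW]** S. Goto and K. Watanabe, On graded rings II ($\mathbb Z^n$-graded rings), *Tokyo J. Math.* 1 (1978).
- **[H]** R. Hartshorne, Complete intersections and connectedness, *Amer. J. Math.* 84 (1962).
- **[HHS]** J. Herzog, T. Hibi and D. I. Stamate, The trace of the canonical module, *Israel J. Math.* 233 (2019).
- **[HV]** C. Huneke and A. Vraciu, Rings that are almost Gorenstein, *Pacific J. Math.* 225 (2006).
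- **[KM]** S. Kumashiro and S. Miyashita, Canonical traces of graded fiber products: applications to disconnected Stanley–Reisner rings, arXiv:2506.04899.
- **[M1]** S. Miyashita, A classification of nearly Gorenstein monomial ideals, arXiv:2608.15955.
- **[M2]** S. Miyashita, Levelness versus nearly Gorensteinness of homogeneous rings, *J. Pure Appl. Algebra* 228 (2024).
- **[M3]** S. Miyashita, Cube-freeness and a square formula for canonical trace ideals of Stanley–Reisner rings, arXiv:2611.00714.
- **[MV]** S. Miyashita and M. Varbaro, The canonical trace of Stanley–Reisner rings that are Gorenstein on the punctured spectrum, *Int. Math. Res. Not.* (2025), rnaf176; arXiv:2412.12860.
- **[S]** P. Schenzel, On the use of local cohomology in algebra and geometry, in *Six Lectures on Commutative Algebra*, Birkhäuser, 1998.
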